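# Ising vectors and finite subgroups of E₈: a converse to McKay's observation and a counterexample to the Straight Flush Conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the transpositions of the wreath products $K\wr \mathrm{Sym}_n$ can be realized for all $n$ by Ising vectors, with adjacent pairs of type 3C, exactly when $K$ is a subgroup of $E_8$ whose centralizer fixes no nonzero vector in the Lie algebra. The proof reconstructs the Lie algebra $E_8$ from the Ising vectors. Cyclic groups $K$ give the nine nodes of McKay's diagram. The group $K=\mathrm{Sym}_5$ gives an infinite family of simple Majorana algebras that disproves Ivanov's Straight Flush Conjecture. These algebras embed in the Monster algebra exactly when $n\le3$. The embedding comes from a construction of the moonshine module as an icosahedral orbifold of $V_{E_8}^{\otimes3}$.

## 1. Introduction

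A vertex operator algebra (VOA) of *moonshine type* is a real VOA $U=\bigoplus_{d\ge0}U_d$ with $U_0=\mathbb R\mathbf 1$, $U_1=0$ and a positive definite invariant form, normalized by $\langle\mathbf 1,\mathbf 1\rangle=1$. An *Ising vector* is a Virasoro vector $e$ of central charge $1/2$. It defines the Miyamoto involution $\tau_e$.

### Previous results

Miyamoto [Mi03] proved that $\langle e,f\rangle$ is $13/2^{10}$ or $1/2^8$ when $\tau_e\tau_f$ has order 3. He was motivated by the 6-transposition property of the Monster and by McKay's observation that products of two 2A-involutions match the nodes of the affine $E_8$ diagram. Sakuma [Sa] then showed that any two Ising vectors generate one of the nine Griess algebras that occur in the Monster. Ivanov [Iv] axiomatized this setting as *Majorana algebras*; see also [IPSS]. Two questions remained.

*Why does $E_8$ appear?* Lam, Yamada and Yamauchi [LYY] constructed a pair of Ising vectors from each node of the diagram; see also Griess and Lam [GL]. Chen and Lam [CL] used related vectors to realize Weyl groups and $3^2{:}2$. All these constructions take $E_8$ as input.

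*Is the Monster universal?* Ivanov made this precise as follows (see [FIM, §1]).

> **Straight Flush Conjecture.** Suppose $A$ is an indecomposable Majorana algebra in which, for every $i\in\{2,3,4,5,6\}$, some product of two Miyamoto involutions has order $i$. Then $A$ embeds into the Monster algebra.

Franchi, Ivanov and Mainardis [FIM] proved it for the 2A-representations of $\mathrm{Alt}_{12}$ and of the Harada–Norton group. To my knowledge it has been open in general.

### New results

Let $\Gamma$ be the compact Lie group $E_8$, with Lie algebra $\mathfrak e_8$ and adjoint character $\chi$. Call a subgroup of $\Gamma$ *isolated* if its centralizer fixes no nonzero vector of $\mathfrak e_8$.

For any group $K$, let $t_{ij}^k\in K\wr\mathrm{Sym}_n$ be the involution of $K\times\{1,\dots,n\}$ that exchanges $(x,i)$ and $(kx,j)$ for all $x\in K$. Here $i\ne j$ and $k\in K$, and $t_{ij}^k=t_{ji}^{k^{-1}}$. Let $D_n$ be the set of these involutions.

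An *Ising system of rank $n$ for $K$* is a family of distinct Ising vectors $e_t$ $(t\in D_n)$ in a VOA of moonshine type such that

* $\tau_{e_s}(e_t)=e_{sts}$ for all $s,t$;
* $\langle e_s,e_t\rangle=0$ if $s,t$ have no index in common, and $\langle e_s,e_t\rangle=2^{-8}$ if they have exactly one.

We write $e_{ij}^k$ for the vector attached to $t_{ij}^k$, and omit $k$ when $k=1$.

**Theorem 1.**

(a) A group $K$ has Ising systems of every rank if and only if it is isomorphic to an isolated subgroup of $E_8$.

(b) For each finite $K$ there is an $N$ with the following property. For every Ising system of rank at least $N$ there is an embedding $\rho:K\to\Gamma$ with isolated image such that
$$\langle e_{ij}^k,e_{ij}^l\rangle=\frac{8+\chi(\rho(k^{-1}l))}{2^{10}}.\tag{1}$$
Conversely, every such embedding occurs in every rank.

The elements generating isolated subgroups form nine conjugacy classes, one for each node of the affine diagram. So Theorem 1 derives McKay's correspondence, for pairs lying in systems of large rank, from hypotheses that mention no Lie algebra or lattice. It also extends the correspondence from elements to subgroups. Miyamoto's two numerators are $13=8+5$ and $4=8-4$.

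Now take $K=\mathrm{Sym}_5$ and $n\ge2$. Let $\mathcal T_n$ consist of $D_n$ and the products of two disjoint transpositions in $K^n\le\mathrm{Sym}_{5n}$. This set generates
$$G_n=\{(k_1,\dots,k_n)\sigma\in K\wr \mathrm{Sym}_n:\ \textstyle\prod\operatorname{sgn}k_i=1\}.$$

**Theorem 2.** There are Ising vectors $e_t$ $(t\in\mathcal T_n)$ in a VOA of moonshine type that generate a finite-dimensional Majorana algebra $M_n$ with the following properties.

(a) $M_n$ is simple, its Miyamoto group is $G_n$, and $\tau_{e_t}=t$. Products of two Miyamoto involutions have every order $2,\dots,6$. For $n\ge3$, all nine dihedral types occur.

(b) For $n\ge4$ there is no injective algebra homomorphism from $M_n$ to the Monster algebra. **Hence the Straight Flush Conjecture is false.**

(c) For $n\le3$, $M_n$ embeds in the Monster algebra.

(d) The supplementary axioms M4 and M5 of [FIM] hold. That is, $e_s,e_t$ have type 2A exactly when $st\in\mathcal T_n$, and then their third axis is $e_{st}$. Moreover, the extra basis vector of a pair of type 3A, 4A or 5A depends only on $st$.

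**Theorem 3.** There is a subgroup $H\cong\mathrm{Alt}_5$ of $E_8$ such that the holomorphic orbifold of $V_{E_8}^{\otimes3}$ by the diagonal action of $H$ is the moonshine module $V^\natural$.

Theorem 3 uses Riesen's recent preprint [Ri] on orbifolds by arbitrary finite groups. We use Theorem 3 only for Theorem 2(c) and axiom M5. Theorem 1 and the disproof of the conjecture do not depend on it.

## 2. Facts used

Write $Y(u,z)=\sum u_{(r)}z^{-r-1}$, and $a\cdot b=a_{(1)}b$ in degree 2.

**(F1)** [Mi96] Let $e$ be an Ising vector in a real VOA with a positive definite invariant form. The VOA is an orthogonal sum of Virasoro modules $L(\frac12,h)$ with $h\in\{0,\frac12,\frac1{16}\}$. The automorphism $\tau_e$ is $-1$ for $h=\frac1{16}$ and $+1$ otherwise. In particular,
$$0\le e_{(1)}\le L_0,\qquad 32\,e_{(1)}\ge 1-\tau_e.\tag{2}$$

**(F2)** [Mi96, Iv] In a VOA of moonshine type, a nonzero $a\in U_2$ with $a\cdot a=2a$ is a Virasoro vector of central charge $2\langle a,a\rangle\ge\frac12$, and $\langle\omega,a\rangle=\langle a,a\rangle$. Any set of Ising vectors generates a Majorana algebra in $U_2$, with primitive axes $e/2$ and form $16\langle\,,\rangle$. This includes the Norton inequality.

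**(F3)** [Sa, IPSS; see FIM, Table 1] In a VOA of moonshine type, a pair of Ising vectors $e,f$ has one of the nine types below. The last two rows are explained in Lemma 3.1.

| type | 1A | 2A | 3A | 4A | 5A | 6A | 4B | 2B | 3C |
|---|---|---|---|---|---|---|---|---|---|
| $2^{10}\langle e,f\rangle$ | 256 | 32 | 13 | 8 | 6 | 5 | 4 | 0 | 4 |
| centralizer | $E_8$ | $E_7A_1$ | $E_6A_2$ | $D_5A_3$ | $A_4A_4$ | $A_5A_2A_1$ | $A_7A_1$ | $D_8$ | $A_8$ |
| $\chi$ | 248 | 24 | 5 | 0 | −2 | −3 | −4 | −8 | −4 |

The numeral in the type is the number of images of $e$ and $f$ under $\langle\tau_e,\tau_f\rangle$. We need the following details.

* In type 2B, $e\cdot f=0$. In type 3C, $e\cdot f=\frac1{32}(e+f-\tau_ef)$.
* In type 2A, $e\cdot f=\frac14(e+f-g)$ for a third Ising vector $g$, and the algebra is symmetric in $e,f,g$. We call $\{e,f,g\}$ a *2A-triple*. The component of $f$ in the $\frac12$-eigenspace of $e_{(1)}$ is $\frac12(f-g)$.
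* In type 4A, the pairs $\{e,\tau_fe\}$ and $\{f,\tau_ef\}$ have type 2B. In type 4B, they have type 2A with the same third vector.
* In type 6A, arrange the six vectors in their natural cycle. Vectors at distance two have type 3A, and those at distance three have type 2A.

## 3. From subgroups of E₈ to Ising vectors

**Lemma 3.1.** An isolated subgroup $K$ is finite. Each of its elements lies in one of nine conjugacy classes, whose orders, centralizers and traces are given in the table. Each of these classes generates isolated subgroups.

*Proof.* The compact group $C_\Gamma(C_\Gamma(K))$ contains $K$ and has zero Lie algebra, so $K$ is finite. Subgroups of isolated groups are isolated.

The centralizer of an element $k$ is connected, and its fixed space in $\mathfrak e_8$ is the centre of its Lie algebra. So $\langle k\rangle$ is isolated exactly when $C_\Gamma(k)$ is semisimple. Such classes are the nine vertices of the fundamental alcove. Their orders are the marks of the affine diagram, and their centralizers are obtained by deleting a node [Ka, Ch. 8]. The traces are read off from the corresponding gradings of $\mathfrak e_8$. ∎

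Let $V$ be the compact real form of the $E_8$ lattice VOA. Its invariant form is positive definite, it is generated by $V_1=\mathfrak e_8$, and $\Gamma$ acts on it. For $x,y\in V_1$ we have $x_{(0)}y=[x,y]$ and $x_{(1)}y=-\langle x,y\rangle\mathbf 1$.

Let $\mathfrak a,\mathfrak a'$ be commuting level-one subalgebras of $(V^{\otimes n})_1$, both of type $E_8$ or both of type $A_1$. Let $\varphi:\mathfrak a\to\mathfrak a'$ be an isomorphism and $\{x_a\}$ an orthonormal basis of $\mathfrak a$. Subtracting the diagonal Sugawara vector from the sum of the two Sugawara vectors gives the coset vector [GKO]
$$e(\varphi)=\frac1{h^\vee+2}\Big(\omega_{\mathfrak a}+\omega_{\mathfrak a'}+\sum_a (x_a)_{(-1)}\varphi(x_a)\Big).\tag{3}$$
Its central charge is $16-\frac{31}2$ for $E_8$ and $2-\frac32$ for $A_1$. In both cases it is an Ising vector.

The group $\Gamma\wr\mathrm{Sym}_n$ acts on $V^{\otimes n}$. Using subscripts for tensor factors, put
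$$e_{ij}^k=\frac1{32}\Big(\omega_i+\omega_j+\sum_a(x_a)_i\,(kx_a)_j\Big),\qquad k\in\Gamma.\tag{4}$$
Then $ge_t=e_{gtg^{-1}}$ for $g\in\Gamma\wr\mathrm{Sym}_n$.

In degree one, $(e_{ij}^k)_{(1)}$ kills $x_i+(kx)_j$ and the other factors. It acts as $\frac1{16}$ on $x_i-(kx)_j$. Since degree one generates, $\tau_{e_t}=t$ on $V^{\otimes n}$.

As $\langle\omega_i,\omega_i\rangle=4$, two vectors (4) have inner product $0$ or $2^{-8}$ when they share no index or one index. When they share both, their inner product is given by (1).

Suppose that $K\le\Gamma$ commutes with a subgroup $H$ satisfying $\mathfrak e_8^H=0$. Let $H$ act diagonally, and set
$$U(n)=(V^{\otimes n})^H.$$
This VOA has moonshine type and contains all $e_{ij}^k$ with $k\in K$. This proves the existence statements of Theorem 1.

## 4. From Ising vectors to E₈

Suppose that, for every $n$, some VOA $U^{(n)}$ carries an Ising system of rank $n$ for $K$. No relation between these VOAs is assumed.

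### 4.1 A limit algebra

Call a sequence $v^{(n)}\in U^{(n)}_d$ *bounded* if each of its modes, on each fixed degree, has operator norm bounded in $n$. On a fixed degree, a mode of $u_{(r)}v$ is a fixed finite combination of products of modes of $u$ and $v$. So bounded sequences span a vertex algebra under termwise operations.

Take the subalgebra generated by the bounded sequences of degree 2. These are quasi-primary, so the subalgebra is stable under $L_0$ and $L_{\pm1}$. The limit of the forms along a nonprincipal ultrafilter is invariant and positive semidefinite. Divide by its radical.

By (F1), sequences of Ising vectors and their averages are bounded. So the quotient contains vectors $e_t$ for $t\in\bigcup_n D_n$, and vectors
$$T_i=\Big(\frac{32}{n}\sum_{j\le n,\ j\ne i}e_{ij}^{k_j}\Big)_n\qquad(i=1,2,\dots).$$
The class $T_i$ does not depend on the $k_j$, because two choices differ by vectors of squared norm $O(1/n)$.

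Let $E$ be the vertex subalgebra generated by the $e_t$ and $T_i$. Its form is positive definite, $E_0=\mathbb R\mathbf 1$ and $E_1=0$. The involutions $\tau_t=\tau_{e_t}$ act on $E$, permute the $T_i$ in the obvious way, and satisfy (2). By (F3), the $e_t$ remain distinct.

Pairs sharing exactly one index have type 3C. The 2B and 3C formulas give
$$T_i\cdot T_j=2\delta_{ij}T_i,\qquad T_i\cdot e_{ij}^k=e_{ij}^k+\tfrac1{32}(T_i-T_j),\qquad T_l\cdot e_{ij}^k=0\quad(l\ne i,j).$$
The first formula uses that $n^{-2}\sum_{j\ne l}e_{jl}$ has squared norm $O(1/n)$. Also $\langle T_i,T_j\rangle=4\delta_{ij}$ and $\langle T_i,e_{ij}^k\rangle=\frac18$.

Put $\Omega_{ij}^k=32e_{ij}^k-T_i-T_j$. For $\Omega=\Omega_{ij}^k$ we obtain
$$T_i\cdot\Omega=T_j\cdot\Omega=\Omega,\qquad\|\Omega\|^2=248,\qquad \Omega\cdot\Omega=62(T_i+T_j)+60\,\Omega.\tag{5}$$

### 4.2 Weights

Let $L^i_m=(T_i)_{(m+1)}$. These operators satisfy the Virasoro relations, and $L_0^i\ge0$. Say that $v$ has *weight $\lambda$ at $i$* if $L_0^iv=\lambda v$, and is *empty at $i$* if $\lambda=0$.

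If $v$ is empty at $i$, positivity gives $L^i_mv=0$ for $m>0$. Then $\|L^i_{-1}v\|^2=2\langle v,L^i_0v\rangle=0$. Hence the fields of $v$ and $T_i$ commute. In particular, the fields of distinct $T_i$ commute. The same argument applies with $e_t$ in place of $T_i$.

We claim that, on $E$,
$$L_m=\sum_iL_m^i\qquad(m=0,\pm1).\tag{6}$$
For a finite set $S$, the operators $L'_m=L_m-\sum_{i\in S}L_m^i$ satisfy the $\mathfrak{sl}_2$ relations. A generator with indices in $S$ is killed by $L'_0$, and by $L'_1$ because $E_1=0$. The same norm computation shows that it is killed by $L'_{-1}$. This derivation therefore vanishes on the subalgebra generated by these generators. So do its adjoint $L'_1$ and their commutator $2L'_0$. This proves (6).

For a finite set $I$, let $P_I$ be the space of vectors with weight 1 at each $i\in I$ and weight 0 elsewhere. By (6), a nonzero homogeneous vector with weight 1 at each $i\in I$ has degree at least $|I|$, with equality exactly when it lies in $P_I$.

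Vectors $v\in P_I$ are quasi-primary. Indeed, $L_1^iv$ is empty at $i$, so $\|L_1^iv\|^2=\langle v,L^i_{-1}L^i_1v\rangle=0$.

We also have a selection rule:
$$\langle w,u_{(r)}v\rangle=0\quad\text{if $u$ has weight 1 at $j$ and $v,w$ are empty at $j$.}\tag{7}$$
This holds because $Y(u,z)v=e^{zL_{-1}}Y(v,-z)u$ involves only weights at least 1 at $j$.

**Lemma 4.1.** Let $t=t_{ij}^k$ and $\Omega=\Omega_{ij}^k$.

(a) If $v$ is empty at $i$ and $j$, then $\tau_tv=v$, and the fields of $v$ and $\Omega$ commute.

(b) If $v\in P_I$, $i\in I$ and $j\notin I$, then $\Omega_{(1)}v=-\tau_tv$.

*Proof.* By (2), the operator $Q=L_0^i+L_0^j+\Omega_{(1)}-1+\tau_t$ is positive semidefinite. In both cases $\langle v,\Omega_{(1)}v\rangle=0$ by (7).

In (a), this gives $\langle v,(e_t)_{(1)}v\rangle=0$. Hence $(e_t)_{(1)}v=0$, and the fields commute. Also $\langle v,Qv\rangle\ge0$ forces $\tau_tv=v$.

In (b), $\tau_tv$ is orthogonal to $v$, since their weights differ. So $\langle v,Qv\rangle=0$, and therefore $Qv=0$. ∎

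### 4.3 The spaces $P_I$ are spaces of invariant tensors

Let $u\in P_I$, $v\in P_J$ and $m=|I\cap J|$. If $u_{(p)}v=0$ for all $p>r$, skew-symmetry gives $u_{(r)}v=(-1)^{r+1}v_{(r)}u$. The left side has weight 1 on $J\setminus I$, and the right side has weight 1 on $I\setminus J$. Comparing degrees, we get
$$u_{(r)}v=0\quad(r\ge2m),\qquad u*v:=(-1)^mu_{(2m-1)}v\in P_{I\triangle J}.\tag{8}$$
This product has four properties.

1. $u*v=v*u$.
2. $\langle u*v,w\rangle=\langle v,u*w\rangle$ for $w\in P_{I\triangle J}$. This holds because the adjoint of $u_{(r)}$ is $(-1)^{|I|}u_{(2|I|-2-r)}$. In particular, $u*v=\langle u,v\rangle\mathbf 1$ if $I=J$.
3. If $I\cap J=\emptyset$, then $(u*v)*w=u*(v*w)$ for all $w\in P_L$. Indeed, $Y(u*v,z)$ is the product of the commuting fields $Y(u,z)$ and $Y(v,z)$, and we compare leading poles using (8).
4. $\Omega_{ij}^k*u=\tau_{ij}^ku$ if $i\in I$ and $j\notin I$. This is Lemma 4.1(b).

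By Lemma 4.1(a), a permutation fixing $I$ pointwise acts trivially on $P_I$. So relabelling indices is well defined.

**Proposition 4.2.** There are a Euclidean space $\mathfrak g$ of dimension 248, a compact group $H\le O(\mathfrak g)$, and isometries $P_I\cong(\mathfrak g^{\otimes I})^H$ compatible with relabelling. Under these, $\Omega_{ij}$ becomes $\sum_a(x_a)_i(x_a)_j$ for an orthonormal basis $\{x_a\}$, and $*$ becomes contraction over the common indices.

*Proof.* For a finite set $S$, choose unused indices $i'$ for $i\in S$. Let $\Omega_S$ be the product of the $\Omega_{ii'}$, and let $v'$ denote $v$ with these indices relabelled. Taking $S=I\cap J$, properties 1, 3 and 4 give
$$(u*v')*\Omega_S=u*(v'*\Omega_S)=u*v.$$
Thus $u*v$ is a product with disjoint indices, followed by contractions $\Omega_{ii'}*(\cdot)$. By 1 and 3, operations $u*(\cdot)$ with disjoint index sets commute. Consequently $*$ is associative whenever no index occurs three times.

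Each $P_I$ is finite-dimensional. Indeed, if $u_1,\dots,u_p\in P_I$ are orthonormal, then so are the $u_r*u_r'$. Each has inner product 1 with $\Omega_I$. Bessel's inequality gives $p\le248^{|I|}$.

Define a category with objects $0,1,2,\dots$ and $\operatorname{Hom}(p,q)=\mathbb C\otimes P_{\{1,\dots,p+q\}}$, where $p$ indices are inputs and $q$ are outputs. Composition and tensor product are given by $*$ after relabelling. By property 4, products of the $\Omega_{ij}$ provide identities, symmetries and self-dualities. The adjoint exchanges inputs and outputs and conjugates scalars. By property 2, the trace of $f^\dagger f$ is $\|f\|^2$.

We thus have a symmetric monoidal $C^*$-category with conjugates and $\operatorname{End}(0)=\mathbb C$. Since $\Omega_{12}=\Omega_{21}$, the category is even: the conjugates are compatible with the symmetry without a sign. The Doplicher–Roberts theorem [DR] says that such a category, after adding direct sums and subobjects, is the category of finite-dimensional unitary representations of a compact group.

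The object 1 has dimension $\|\Omega\|^2=248$, and $\Omega$ gives it a real form $\mathfrak g$. For $u\in P_I$, the adjoint of $u$ is contraction against $u$, which says that $u$ is a real tensor. Take $H$ to be the image of the compact group in $O(\mathfrak g)$. ∎

### 4.4 The Lie bracket

For $v\in P_I$, $i\in I$ and $j\notin I$, define
$$J_{ij}v=(\Omega_{ij})_{(0)}v+L_{-1}^j\tau_{ij}v=-v_{(0)}\Omega_{ij}-\sum_{l\in I\setminus\{i\}}L_{-1}^l\tau_{ij}v.\tag{9}$$
The two expressions agree by skew-symmetry, (6), (8) and Lemma 4.1(b). The first has weight 1 on $I\setminus\{i\}$ and is empty outside $I\cup\{j\}$. The second has weight 1 at $j$. The degree is $|I|+1$, so $J_{ij}v\in P_{I\cup\{j\}}$.

Put $B_{ijl}=J_{ij}\Omega_{il}$. Then (9) gives
$$(\Omega_{ij})_{(0)}\Omega_{il}=B_{ijl}-L_{-1}^j\Omega_{jl},\qquad B_{ijl}=-B_{ilj}.\tag{10}$$
Define an $H$-invariant antisymmetric bracket on $\mathfrak g$ by
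$$B_{ijl}=\sum_{a,b}[x_a,x_b]_i\,(x_a)_j\,(x_b)_l.$$

With unused indices $l,m$, we have $v=\Omega_{lm}*(\tau_{im}v*\Omega_{il})$. By Lemma 4.1(a), the operator $(\Omega_{ij})_{(0)}+L^j_{-1}\tau_{ij}$ commutes with the modes of $\Omega_{lm}$ and of $\tau_{im}v$. Therefore
$$J_{ij}v=\Omega_{lm}*(\tau_{im}v*B_{ijl})=\sum_a(\operatorname{ad}x_a)_i\,v\otimes(x_a)_j.\tag{11}$$

**Lemma 4.3.** The bracket makes $\mathfrak g$ a Lie algebra with invariant inner product.

*Proof.* Let $j\notin S$ and $\Theta=\sum_{i\in S}\Omega_{ij}$. For $p,q\in S$, Lemma 4.1 gives $32(e_{pq})_{(1)}\Omega_{pj}=\Omega_{pj}-\Omega_{qj}$. Hence $(e_{pq})_{(1)}\Theta=0$, so the fields of $\Theta$ and $e_{pq}$ commute. Thus $\Theta_{(0)}y=0$ in both of the following cases:

* $S=\{1,2\}$ and $y=32e_{12}$; here put $v=\Omega_{12}$.
* $S=\{1,2,3\}$ and $y=32^2(e_{12})_{(0)}e_{13}$; here put $v=B_{123}$.

In each case $y-v$ is a sum of vectors, each empty at $j$ and at some $p\in S$. In the second case this follows from (10). The operator $\Theta_{(0)}$ sends such a vector to one that is still empty at $p$.

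Projecting $\Theta_{(0)}y=0$ onto $P_{S\cup\{j\}}$ therefore gives $\sum_{i\in S}J_{ij}v=0$. By (11), every $\operatorname{ad}x$ annihilates the tensors $\Omega$ and $B$. These statements are the invariance of the inner product and the Jacobi identity. ∎

### 4.5 The Lie algebra is E₈

Let $C=\sum_a(\operatorname{ad}x_a)_1(\operatorname{ad}x_a)_2$.

**Lemma 4.4.** If $v,w\in P_I$ and $1,2\in I$, then $\langle w,(\Omega_{12})_{(1)}v\rangle=\langle w,Cv\rangle$.

*Proof.* Take $j\notin I$ and set $X=\langle(\Omega_{1j})_{(0)}w,(\Omega_{2j})_{(0)}v\rangle$. By (9), (11) and the orthogonality of different weights,
$$X=\langle J_{1j}w,J_{2j}v\rangle=-\langle w,Cv\rangle.$$

On the other hand, $(\Omega_{1j})_{(2)}v=0$ by (8). So $X$ is the matrix element between $w$ and $v$ of
$$[(\Omega_{1j})_{(2)},(\Omega_{2j})_{(0)}]=(B_{j12})_{(2)}-(L_{-1}^1\Omega_{12})_{(2)}-2(\Omega_{12})_{(1)}.$$
The first term contributes zero by (7). So does the operator
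$$[L_0^1,(\Omega_{12})_{(1)}]=(L_{-1}^1\Omega_{12})_{(2)}+(\Omega_{12})_{(1)},$$
because $v$ and $w$ have the same weight at 1. Hence $X=-\langle w,(\Omega_{12})_{(1)}v\rangle$. ∎

Apply the lemma with $v=\Omega_{12}$. By (5), $C\Omega_{12}=60\,\Omega_{12}$, which says that
$$-\sum_a(\operatorname{ad}x_a)^2=60\cdot\mathrm{id}.$$
So $\mathfrak g$ is compact semisimple. A simple ideal with highest root $\theta$ and dual Coxeter number $h^\vee$ satisfies $h^\vee|\theta|^2=60$.

Next, $(e_{12})_{(1)}\ge0$ and Lemma 4.4 give $2+C\ge0$ on $P_{\{1,2,3,4\}}=\operatorname{End}_H(\mathfrak g\otimes\mathfrak g)$. Here $C$ acts by composition. Testing on the spectral projections of $C$ shows that $2+C\ge0$ on $\mathfrak g\otimes\mathfrak g$.

The tensor square of a highest root vector has $C$-eigenvalue $-|\theta|^2$. Hence $|\theta|^2\le2$, and so $h^\vee\ge30$. A classical simple Lie algebra with $h^\vee\ge30$ has dimension at least 496. The only exceptional one with $h^\vee\ge30$ is $E_8$. Since $\dim\mathfrak g=248$, we conclude that $\mathfrak g\cong\mathfrak e_8$ and $H\le\operatorname{Aut}(\mathfrak g)=\Gamma$.

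### 4.6 End of the proof of Theorem 1

Write $\Omega_{ij}^k=\sum_a(x_a)_i(\rho(k)x_a)_j$ with $\rho(k)\in\operatorname{End}_H(\mathfrak g)$. Suppose $i\in I$ and $j\notin I$. By property 4, $\tau_{ij}^k$ acts on $P_I$ by applying $\rho(k)$ at the index $i$ and renaming that index $j$.

The identities $\tau_{ij}^k\Omega_{li}^{k'}=\Omega_{lj}^{kk'}$ and $\Omega_{ij}^k=\Omega_{ji}^{k^{-1}}$ now show that $\rho$ is an orthogonal representation. It is faithful because the $e_{12}^k$ are distinct.

The automorphism $\tau_{14}^k\tau_{25}^k\tau_{36}^k$ sends $\Omega_{12},\Omega_{13},\Omega_{23},T_2$ to $\Omega_{45},\Omega_{46},\Omega_{56},T_5$. By (10), it sends $B_{123}$ to $B_{456}$. Thus $\rho(k)$ preserves the bracket, and $\rho(K)\le\Gamma$.

Finally, $H$ centralizes $\rho(K)$, and $\mathfrak g^H=P_{\{1\}}\subseteq E_1=0$. So $\rho(K)$ is isolated, which proves (a).

Formula (1) holds in $E$. Since $K$ is finite and (F3) allows only finitely many inner products, (1) holds for the indices $1,2$ in infinitely many $U^{(n)}$. By symmetry it then holds there for all indices. If (b) failed, we could choose every $U^{(n)}$ so that (1) holds for no isolated embedding, a contradiction. ∎

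## 5. The counterexamples

### 5.1 The subgroup Alt₅ × Sym₅

We use the following data on the nilpotent orbit $E_8(a_7)$ [CM, §8.4]. It is distinguished and has component group $\mathrm{Sym}_5$. Its weighted diagram has label 2 at the node of mark 5 and label 0 elsewhere.

Its $\mathfrak{sl}_2$-triple therefore generates a $PGL_2$ with centralizer $\mathrm{Sym}_5$. Passing to compact forms gives
$$SO(3)\times K\le\Gamma,\qquad K=\mathrm{Sym}_5.$$
Only the spins $1,\dots,5$ of $SO(3)$ occur in $\mathfrak e_8$.

Let $H\cong\mathrm{Alt}_5$ be the icosahedral subgroup of $SO(3)$. Its first nonconstant invariant spherical harmonic has degree 6, so $\mathfrak e_8^H=0$. Hence $K$ is isolated. Section 3 gives Ising vectors $e_t$ $(t\in D_n)$ in the moonshine-type VOA $U(n)=(V^{\otimes n})^H$.

### 5.2 The remaining axes

A transposition $r\in K$ is the cube of an element $k$ of order 6. The pair $e_{12},e_{12}^k$ has type 6A, so $e_{12},e_{12}^r$ has type 2A. Thus $\chi(r)=24$, and $r$ has centralizer $E_7A_1$.

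For a transposition $x$ in one factor of $K^n$, let $\mathfrak a_x$ be the corresponding ideal of type $A_1$ in the fixed algebra of $x$. It is a root subalgebra, and $x$ is the central involution of its group $SU(2)$.

The group $H$ acts on $\mathfrak a_x$ without fixed vectors, hence absolutely irreducibly. So the only Lie automorphism of $\mathfrak a_x$ commuting with $H$ is the identity. The transpositions are conjugate under $K\wr\mathrm{Sym}_n$, which commutes with $H$. For any two of them there is therefore a unique $H$-equivariant isomorphism $\varphi_{xy}:\mathfrak a_x\to\mathfrak a_y$.

Suppose that $x\ne y$ commute. Then $y$ preserves $\mathfrak a_x$ and commutes with $H$, so it fixes $\mathfrak a_x$ pointwise. The same holds with $x$ and $y$ exchanged. Thus $\mathfrak a_x$ and $\mathfrak a_y$ are simple ideals of the fixed algebra of $\langle x,y\rangle$. They are distinct because $x\neq y$, so they commute.

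In particular, a double transposition in $K$ has the form $\exp(\pi i(\alpha+\beta))$ for orthogonal roots $\alpha,\beta$. It therefore has centralizer $D_8$ and trace $-8$.

Define $e_{xy}=e(\varphi_{xy})$ by (3). This is an Ising vector of $U(n)$. On a product of two level-one $A_1$-modules, the coset weight $\frac1{16}$ occurs precisely when just one factor is the spin-$\frac12$ module, and it is then the only coset weight [GKO]. Hence $\tau_{e_{xy}}=xy$.

We now have $\tau_{e_t}=t$ on $V^{\otimes n}$ for every $t\in\mathcal T_n$. The construction is canonical, so $ge_t=e_{gtg^{-1}}$ for $g\in K\wr\mathrm{Sym}_n$. Let $M_n\subseteq U(n)_2$ be the algebra generated by the $e_t$. By (F2), it is a finite-dimensional Majorana algebra.

### 5.3 Proof of Theorem 2(a) and axiom M4

The subgroup $\mathrm{Alt}_5^n$ is minimal normal in $G_n$ and has trivial centralizer. Hence $G_n$ acts faithfully on $\mathcal T_n$ and on $M_n$. The product $t_{12}t_{12}^k$ has the same order as $k$, which takes every value $2,\dots,6$.

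The components of the non-commuting graph on $\mathcal T_n$ generate commuting normal subgroups. Each of these contains $\mathrm{Alt}_5^n$, so the graph is connected. By (F3), adjacent vertices have non-orthogonal axes.

Let $\mathcal I$ be a nonzero ideal of $M_n$. Its orthogonal complement is a proper ideal, so some $e_t$ is not orthogonal to $\mathcal I$. By primitivity, the projection onto $\mathbb Re_t$ is a polynomial in $(e_t)_{(1)}$. Hence $e_t\in\mathcal I$. Connectedness now puts every axis in $\mathcal I$, so $M_n$ is simple.

Up to conjugacy in $K\wr\mathrm{Sym}_n$, the triples $\{s,t,st\}\subseteq\mathcal T_n$ are of three kinds. We show that each gives a 2A-triple.

*(i) $\{xy,xz,yz\}$, with $x,y,z$ disjoint transpositions.* Formula (3) and the compatibility of the maps $\varphi$ give $\langle e_{xy},e_{xz}\rangle=\frac1{32}$ and $e_{xy}\cdot e_{xz}=\frac14(e_{xy}+e_{xz}-e_{yz})$.

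*(ii) $s=t_{12}$ and $t=t_{12}^r$, with $r$ a transposition.* Put $f=e_{st}$. By (3) and (4), $e_s+e_t$ is $\frac14f$ plus a vector in the algebra generated by the two copies of $E_7$.

The vector $e_s-e_t$ is a multiple of $\sum x_a\otimes x_a$, summed over the $(-1)$-eigenspace of $r$. It has Sugawara weight $\frac14$ for each copy of $\mathfrak a_r$, and weight 0 for the diagonal. So it is a $\frac12$-eigenvector of $f_{(1)}$. Thus $\langle f,e_s\rangle=\frac1{32}$, and by (F3) the third vector of the pair $f,e_s$ is $e_t$.

*(iii) $\{(12)(34),(13)(24),(14)(23)\}$ in one factor.* Let $t=(13)(24)$ and $u=(12)y$, where $y$ is a transposition in another factor. Then $ut$ has order 4. By (i), the pair $e_u,e_{tut}$ has type 2A with third vector $e_{(12)(34)}$. So $e_u,e_t$ has type 4B, and the pair $e_t,e_{utu}$ has type 2A with the same third vector.

The other pairs of distinct commuting elements of $\mathcal T_n$ are those with disjoint supports in $\mathrm{Sym}_{5n}$, and the conjugates of $(t_{12},t_{12}^k)$ with $k$ a double transposition. Their axes are orthogonal, and their products are not in $\mathcal T_n$. This proves M4.

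Types 2A, 2B, 4B, 5A and 6A have appeared above, and 6A contains 3A. The pair $e_{12},e_{12}^k$ with $k$ a 4-cycle has type 4A. For $n\ge3$, the pair $e_{12},e_{23}$ has type 3C. ∎

### 5.4 Proof of Theorem 2(b)

Let $\iota:M_n\to V^\natural_2$ be an injective algebra homomorphism. The pulled-back form is given by a self-adjoint operator on $M_n$ commuting with all multiplications. Its eigenspaces are ideals, so it is a scalar $\lambda$. Each $\iota(e_t)$ has central charge $\lambda/2$, so $\lambda\ge1$ by (F2).

Let $\bar e$ be the average of the $e_t$ over $t\in D_n$. The conformal vector $\omega$ of $V^\natural$ satisfies $\|\omega\|^2=12$ and $\langle\omega,\iota(\bar e)\rangle=\lambda/4$. The Cauchy–Schwarz inequality gives $\lambda^2/16\le12\lambda\|\bar e\|^2$. Therefore
$$\|\bar e\|^2\ge\frac1{192}.\tag{12}$$

By Lemma 3.1 and §5.2, the average of $\chi$ over $\mathrm{Sym}_5$ is at most
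$$\frac{248+10\cdot24-15\cdot8+20\cdot5+30\cdot0-24\cdot2-20\cdot3}{120}=3.$$
Each pair of indices meets $2(n-2)$ other pairs. Hence
$$\|\bar e\|^2\le\frac{(8+3)+4\cdot2(n-2)}{2^{10}\binom n2}=\frac{8n-5}{512\,n(n-1)}.$$
This contradicts (12) whenever $8n^2-32n+15>0$, and so for every $n\ge4$. ∎

## 6. The icosahedral orbifold

In this section VOAs are complexified. We use the following results.

**(O1)** If $X$ is a strongly rational VOA and $H$ is a finite group of automorphisms, then $X^H$ is strongly rational [Ri, §7.2, building on work of Miyamoto and McRae].

**(O2)** Suppose also that $X$ is holomorphic. Then the module category of $X^H$ is a twisted double $\mathcal D_\alpha(H)$, where $\alpha\in H^3(H,\mathbb C^\times)$ is compatible with restriction to subgroups. The simple module $[h,\psi]$ lies in the $h$-twisted module of $X$.

On a cyclic subgroup $\langle h\rangle$ of order $m$, the class $\alpha$ is trivial if the $h$-twisted module has weights in $\frac1m\mathbb Z$. If $\alpha$ is trivial, the sum $\bigoplus_{[h]}[h,1]$ over conjugacy classes is a strongly rational holomorphic extension of $X^H$. The quantum dimension of $[h,1]$ is the size of the class of $h$. See [EG, §§1–2 and Theorem 1] and the work of Kirillov cited there.

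**(O3)** A strongly rational holomorphic VOA of central charge 24, with zero degree-one space and two orthogonal Ising vectors, is isomorphic to $V^\natural$ [ALY, Appendix].

**(O4)** The Ising vectors of $V^\natural$ are twice the 2A-axes of the Monster algebra [Mi96, Hö].

### Proof of Theorem 3

Take $H$ from §5.1 and $X=V^{\otimes3}$. The grading of $\mathfrak e_8$ at the node of mark 5 has dimensions $40,40,30,20,10,4$ in degrees $0,\pm1,\dots,\pm5$. So the elements of $H$ of orders $2,3,5$ have fixed spaces of dimensions $120,80,48$. These are the classes with centralizers $D_8$, $A_8$ and $A_4A_4$.

In Bourbaki's numbering, the corresponding alcove vertices are $\varpi_1/2$, $\varpi_2/3$ and $\varpi_5/5$. Their squared lengths are $1$, $\frac89$ and $\frac45$. The twisted module of $V$ at a vertex $v$ has lowest weight $|v|^2/2$. Thus the twisted modules of $X$ have lowest weights
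$$\tfrac32,\qquad\tfrac43,\qquad\tfrac65.\tag{13}$$
By (O2), $\alpha$ is trivial on the cyclic subgroups of orders 2, 3 and 5.

These subgroups detect $H^3(H,\mathbb C^\times)=H^4(H,\mathbb Z)\cong\mathbb Z/30$. For the primes 3 and 5, they are Sylow subgroups. For the prime 2, a three-dimensional representation of $H$ restricts to $1+2\,\mathrm{sgn}$ on $\mathbb Z/2$, and the second Chern class of this restriction is nonzero. Hence $\alpha$ is trivial.

Let $W=\bigoplus_{[h]}[h,1]$ be the holomorphic extension of $U(3)$ given by (O2). Since $\mathfrak e_8^H=0$ and the weights (13) exceed 1, we have $W_1=0$. For a double transposition $k$, the Ising vectors $e_{12}$ and $e_{12}^k$ of $W$ are orthogonal. By (O3), $W\cong V^\natural$. ∎

### Proof of Theorem 2(c) and axiom M5

By Theorem 3 and (O4), the algebras $M_2\subset M_3$ embed in the Monster algebra, with axes going to 2A-axes. This is (c).

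We next show that an automorphism of $W$ fixing $U(3)$ pointwise is trivial. Otherwise there is one of prime order $p$. It acts by scalars on the five inequivalent summands of $W$, whose quantum dimensions are $1,12,12,15,20$. Its $p$ eigenspaces are simple currents over its fixed subalgebra, so each has total dimension $60/p$. But no subsum containing the term 1 equals 30, 20 or 12.

Now let $t_1t_2=t_3t_4$ have order at least 3, with $t_i\in\mathcal T_n$. We claim that the four involutions together involve at most three tensor factors.

Two non-commuting elements $s,t\in\mathcal T_n$ involve at most three factors. These are exactly the factors involved in $st$, unless $s$ and $t$ agree on one of them. In that case $s=xy$ and $t=xz$, with $y,z$ in a single other factor. Then $st$ involves one factor, and $s,t$ involve just one more. The claim follows.

We may therefore assume that all $t_i$ lie in $\mathcal T_3$. The Monster elements $\tau_{e_{t_1}}\tau_{e_{t_2}}$ and $\tau_{e_{t_3}}\tau_{e_{t_4}}$ agree on $U(3)$, so they are equal. Axiom M5 holds in the Monster algebra [FIM, §1], and hence for these two pairs. This completes the proof of Theorem 2. ∎

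## References

* [ALY] T. Abe, C. H. Lam, H. Yamada, *On $\mathbb Z_p$-orbifold constructions of the Moonshine vertex operator algebra*, Math. Z. 290 (2018).
* [CL] H.-Y. Chen, C. H. Lam, *Weyl groups and vertex operator algebras generated by Ising vectors satisfying (2B,3C) condition*, arXiv:1305.7307; *On Majorana representations of the group $3^2{:}2$ of 3C-pure type and the corresponding vertex operator algebras*, arXiv:1305.7306.
* [CM] D. Collingwood, W. McGovern, *Nilpotent Orbits in Semisimple Lie Algebras*, Van Nostrand Reinhold, 1993.
* [DR] S. Doplicher, J. E. Roberts, *A new duality theory for compact groups*, Invent. Math. 98 (1989).
* [EG] D. E. Evans, T. Gannon, *Reconstruction and local extensions for twisted group doubles, and permutation orbifolds*, arXiv:1804.11145.
* [FIM] C. Franchi, A. A. Ivanov, M. Mainardis, *2A-Majorana representations of $A_{12}$*, arXiv:2004.03890.
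* [GKO] P. Goddard, A. Kent, D. Olive, *Unitary representations of the Virasoro and super-Virasoro algebras*, Comm. Math. Phys. 103 (1986).
* [GL] R. L. Griess, C. H. Lam, *A moonshine path from $E_8$ to the monster*, arXiv:0910.2057.
* [Hö] G. Höhn, *The group of symmetries of the shorter Moonshine module*, Abh. Math. Semin. Univ. Hambg. 80 (2010).
* [Iv] A. A. Ivanov, *The Monster Group and Majorana Involutions*, Cambridge University Press, 2009.
* [IPSS] A. A. Ivanov, D. Pasechnik, Á. Seress, S. Shpectorov, *Majorana representations of the symmetric group of degree 4*, J. Algebra 324 (2010).
* [Ka] V. G. Kac, *Infinite Dimensional Lie Algebras*, 3rd ed., Cambridge University Press, 1990.
* [LYY] C. H. Lam, H. Yamada, H. Yamauchi, *Vertex operator algebras, extended $E_8$ diagram, and McKay's observation on the Monster simple group*, arXiv:math/0403010.
* [Mi96] M. Miyamoto, *Griess algebras and conformal vectors in vertex operator algebras*, J. Algebra 179 (1996).
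* [Mi03] M. Miyamoto, *VOAs generated by two conformal vectors whose $\tau$-involutions generate $S_3$*, J. Algebra 268 (2003).
* [Ri] A. Riesen, *Associated varieties of finite-group orbifolds*, arXiv:2611.03611.
* [Sa] S. Sakuma, *6-transposition property of $\tau$-involutions of vertex operator algebras*, Int. Math. Res. Not. (2007).
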